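\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\title{A converse to the run theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel's run theorem counts the permutations whose increasing runs all have lengths in a given set $A$, and it yields a closed form for their exponential generating function when $A$ is eventually periodic. We prove that for every other set $A$, this generating function satisfies no algebraic differential equation. We prove corresponding converses for Zhuang's run networks, and we determine exactly which statistics that are additive over runs have a differentially algebraic bivariate generating function. The proof is arithmetic, and rests on congruences that a differential equation forces on the coefficients of its solutions.
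\end{abstract}

{\small\noindent\textbf{Keywords:} permutations, increasing runs, run networks, differential transcendence, Hurwitz series}

\section{Introduction}

Let $\pi=\pi_1\pi_2\cdots\pi_n$ belong to $\mathfrak{S}_n$, the set of permutations of $[n]=\{1,\dots,n\}$. If we cut $\pi$ wherever $\pi_i>\pi_{i+1}$, the pieces are its \emph{increasing runs}. Thus $4723815$, regarded as a sequence of distinct letters, has increasing runs $47$, $238$, and $15$. Given a subset $A$ of the set $\PP$ of positive integers, let $P_A(x)$ be the exponential generating function for permutations in which the length of every increasing run lies in $A$.

Closed forms for $P_A(x)$ have a long history. Andr\'e's formula gives $\sec x$ for $A=\{2\}$, and David and Barton \cite{DB} treated $A=[m]$. Gessel's run theorem \cite[Theorem 5.2]{Ge} expresses $P_A(x)$ as the reciprocal of an explicit series for every $A$; see also \cite{JA,GJ}. When $A$ is eventually periodic, that series is a finite sum of polynomials times exponentials. Zhuang \cite{Zh} extended the run theorem to restrictions described by ``run networks'' and derived many more closed forms, and related results are due to Ehrenborg and Jung \cite{EJ} and Basset \cite{Ba}. These closed forms all come from periodic restrictions. In this paper we show that for any other set $A$, the series $P_A(x)$ is \emph{differentially transcendental}: it satisfies no algebraic differential equation. In particular, it cannot be built from exponential, algebraic, hypergeometric, or elliptic functions by finitely many arithmetic operations, compositions, and integrations.

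The paper is arranged as follows. In Section 2, we recall the run theorem, state a rationality theorem for power series, and deduce the converse of the run theorem from it. Section 3 is devoted to the proof of the rationality theorem. Sections 4 and 5 contain two applications.

In Section 4, we place every $P_A(x)$ in the usual hierarchy of generating functions. We show that
\[
P_A(x)\text{ is differentially algebraic}\iff A\text{ is eventually periodic},
\]
and that $P_A(x)$ is D-finite only if it is rational or equal to $e^x$. For instance, we get a differentially transcendental series by requiring the run lengths to be primes, or squares, or powers of two. We know of no earlier proof for any of these sets.

In Section 5, we turn to statistics. Let $f$ be any function from $\PP$ to the nonnegative integers, and let $\st_f(\pi)$ be the sum of $f$ over the run lengths of $\pi$. The numbers of runs, right peaks, and double ascents are of this form. We show that
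\[
\sum_{n=0}^{\infty}\sum_{\pi\in\mathfrak{S}_n}t^{\st_f(\pi)}\frac{x^n}{n!}
\]
is differentially algebraic in $x$ if and only if, for some modulus, $f$ is eventually an affine function on each residue class.

For background on such questions in enumeration, see Pak's survey \cite{Pak}. Klazar \cite{Kl} and Bostan, Di Vizio, and Raschel \cite{BDR} proved differential transcendence of ordinary generating functions by means of functional equations, and gap theorems \cite{LR} apply to series with many vanishing coefficients. Neither feature is available for a general set $A$. Our argument draws on three other sources. The first is the fact that $(d/dx)^p$ is a derivation modulo $p$, which underlies the Kummer congruences for Hurwitz series; see \cite{Ca}. The second is the method of Perelli and Zannier \cite{PZ}, who obtained recurrences from congruences by using Siegel's lemma and then extrapolating with primes. The third is the proof of the P\'olya--Carlson theorem \cite{Cn,Po28}. The new difficulty is that the hypothetical differential equation is unknown and may be singular at the origin, so that the congruences themselves are unknown. Sections 3.2--3.4 deal with this.

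\section{The run theorem and its converse}

\subsection{Basic definitions}

The \emph{descent composition} $(L_1,\dots,L_k)$ of a permutation lists the lengths of its increasing runs from left to right. Every composition is the descent composition of some permutation.

Our series have coefficients in $\Q[t]$, and $t$ is treated as a constant. A series $g(x)$ is \emph{D-algebraic} if $g,g',\dots,g^{(r)}$ are algebraically dependent over $\mathbb{C}(t,x)$ for some $r$, and it is \emph{D-finite} if they are linearly dependent. By linear algebra, the relation can then be chosen with coefficients in $\Z[t,x]$, and in $\Z[x]$ if $g$ does not involve $t$. The D-algebraic Laurent series form a field closed under differentiation. A series that satisfies a nonzero algebraic differential equation with D-algebraic coefficients is itself D-algebraic. Both facts follow from the additivity of transcendence degree.

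We write $\Bo$ for the map that turns ordinary generating functions into exponential ones,
\[
\Bo\sum_{n=0}^\infty v_nz^n=\sum_{n=0}^\infty v_n\frac{x^n}{n!},
\]
and we apply it to matrices entry by entry. A series in $z$ is \emph{rational} if it lies in $\Q(t,z)$. If $V$ is rational, then $\Bo V$ satisfies a linear differential equation with constant coefficients, and we call it an \emph{exponential polynomial}. By Fatou's lemma, a rational series in $\Z[t][[z]]$ has, in lowest terms, a denominator in $\Z[t][z]$ with constant term $1$.

For a polynomial $a$ with rational coefficients, let $|a|$ be the sum of the absolute values of its coefficients, so that $|ab|\le|a||b|$. We say that $\sum_n a_nz^n\in\Z[t][[z]]$ is \emph{tame} if $|a_n|$ and $\deg a_n$ are bounded by a polynomial in $n$, and that it has \emph{linear degrees} if $\deg a_n=O(n)$. The tame series form a ring. So do the series with linear degrees, and the latter ring contains the reciprocal of each of its elements with constant term $1$.

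\subsection{The run theorem}

Consider a digraph on $[m]$ in which the arc $(i,j)$ carries a weight $w_k^{(i,j)}\in\Z[t]$ for each $k\in\PP$; missing arcs have weight zero. We call this a \emph{weighted network}, and we let $W$ be the $m\times m$ matrix with entries
\[
W_{i,j}=\sum_{k=1}^\infty w_k^{(i,j)}z^k.
\]
Given vertices $i$ and $j$, assign to a permutation with descent composition $(L_1,\dots,L_k)$ the weight $\sum w_{L_1}^{e_1}\cdots w_{L_k}^{e_k}$, summed over all walks $e_1\cdots e_k$ from $i$ to $j$. Let $P_{i,j}(x)$ be the exponential generating function for permutations with these weights, and let $P=(P_{i,j})$.

\begin{thm}[Gessel \cite{Ge} for $m=1$, Zhuang \cite{Zh}]\label{t-run}
We have $P=\bigl(\Bo\,(I+W)^{-1}\bigr)^{-1}$.
\end{thm}

This is the image of \cite[Theorem 2]{Zh} under the homomorphism $\mathbf{h}_n\mapsto x^n/n!$. In a run network as defined there, each of the above sums has at most one nonzero term, but the proof does not depend on this.

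\subsection{The converse}

The following two results are proved in Section 3.

\begin{lem}\label{l-deg}
If $V\in\Z[t][[z]]$ and $\Bo V$ is D-algebraic, then $V$ has linear degrees.
\end{lem}

\begin{thm}[Rationality Theorem]\label{t-rat}
Let $V=F/G$, where $F$ and $G$ are tame and $G$ has constant term $1$. If $\Bo V$ is D-algebraic, then $V$ is rational.
\end{thm}

Note that the coefficients of $V$ usually grow exponentially, since $G$ may vanish in the unit disc.

\begin{thm}[Converse Run Theorem]\label{t-conv}
Suppose that the norms $|w_k^{(i,j)}|$ in a weighted network are bounded by a polynomial in $k$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] every $P_{i,j}$ is D-algebraic;
\item[(b)] every $W_{i,j}$ is rational;
\item[(c)] every $P_{i,j}$ is a quotient of exponential polynomials.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{t-run} and Cramer's rule, (b) implies (c), which implies (a). Assume (a). Then the entries of $P^{-1}=\Bo(I+W)^{-1}$ are D-algebraic. By Lemma \ref{l-deg}, the entries of $(I+W)^{-1}$ have linear degrees, and therefore so do those of $I+W$. Thus the entries of $I+W$ are tame. Each entry of $(I+W)^{-1}$ is a cofactor divided by $\det(I+W)$, which has constant term $1$. By Theorem \ref{t-rat} these entries are rational, and (b) follows.
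\end{proof}

Some bound on the weights is necessary. If $m=1$ and $w_k$ is the $k$th Catalan number, then $(1+W)^{-1}$ is algebraic and irrational, and $1/P$ is D-finite.

Often only one entry of $P$ is of interest. The next theorem settles this case when all arcs but one are rational.

\begin{thm}\label{t-arc}
Suppose that $W_{k,l}$ is rational for all $(k,l)\ne(a,b)$, and that $|w_k^{(a,b)}|$ is bounded by a polynomial in $k$. Let $P^0$ be the matrix $P$ for the network with the arc $(a,b)$ deleted. If $P_{i,j}\ne P^0_{i,j}$, then $P_{i,j}$ is D-algebraic if and only if $W_{a,b}$ is rational.
\end{thm}

\begin{proof}
One direction follows from Theorem \ref{t-run}, so suppose that $P_{i,j}$ is D-algebraic. Write $F=W_{a,b}$ and $W=W^0+FE_{a,b}$, where $E_{a,b}$ is a matrix unit. Write $(I+W^0)^{-1}=S/q$, where $q$ and the entries of $S$ lie in $\Z[t][z]$ and $q$ has constant term $1$. The Sherman--Morrison formula gives
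\[
(I+W)^{-1}=\frac Sq-\frac{F}{q(q+S_{b,a}F)}\,SE_{a,b}S.
\]
Let $s$ bound the degrees in $z$ of the entries of $SE_{a,b}S$, and put
\[
V=\frac{z^sF}{q(q+S_{b,a}F)},\qquad g=\Bo V.
\]
Since $\Bo(z^{-k}V)=g^{(k)}$ for $0\le k\le s$, there are matrices $S_0,\dots,S_s$ over $\Z[t]$ such that
\[
X(y)=\Bo(S/q)-\sum_{k=0}^sS_k\,y^{(k)}
\]
satisfies $X(g)=P^{-1}$ and $X(0)=(P^0)^{-1}$. The differential polynomial
\[
(\adj X(y))_{i,j}-P_{i,j}\det X(y)
\]
has D-algebraic coefficients. It vanishes at $y=g$ and does not vanish at $y=0$. Hence $g$ is D-algebraic.

By Lemma \ref{l-deg}, $V$ has linear degrees, and so does
\[
F=\frac{q^2z^{-s}V}{1-qS_{b,a}z^{-s}V}.
\]
Thus $F$ is tame, and Theorem \ref{t-rat} applies to $V$. It follows that $V$ is rational, and so is $F$.
\end{proof}

When the weights have nonnegative coefficients, the condition $P_{i,j}\ne P^0_{i,j}$ just says that some walk from $i$ to $j$ along nonzero arcs passes through $(a,b)$. The theorem cannot be extended as it stands to two irregular arcs, because a run can be routed along one arc if its length is in $A$ and along another if it is not, and the two routes can then be merged.

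\section{Proof of the rationality theorem}

Throughout this section, $V=\sum_nv_nz^n\in\Z[t][[z]]$ and $g=\Bo V$ is D-algebraic. We write $D=d/dx$ and $\theta=xD$. The \emph{order} of a power series is the least exponent that occurs in it, or $\infty$ for the zero series. A prime \emph{divides} an element of $\Z[t]$ if it divides every coefficient. The product of the primes dividing a nonzero $a\in\Z[t]$ is thus at most $|a|$.

The plan is to construct a linear recurrence that $(v_n)$ satisfies on a long initial segment. If the recurrence ever fails, then the first error is small and yet, up to a small factor, is divisible by too many primes. So $V$ is D-finite, and a classical argument then shows that it is rational.

\subsection{The linearized equation}

There is a nonzero $\Psi\in\Z[t,x][Y_0,\dots,Y_r]$ with $\Psi(g,\theta g,\dots,\theta^rg)=0$. Choose one of least total degree in the $Y_i$. Then the series $a_i=(\partial\Psi/\partial Y_i)(g,\dots,\theta^rg)$ are not all zero, and we can write
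\[
\cL=\sum_{i=0}^ra_i\theta^i=\sum_{j\ge\nu}x^j\ell_j(\theta),\qquad \ell_\nu\ne0,
\]
where each $\ell_j$ is a polynomial of degree at most $r$ over $\Q[t]$. The next proof uses a recurrence that goes back to Hurwitz \cite{Hu}.

\begin{proof}[Proof of Lemma \ref{l-deg}]
Let $g_n=v_n/n!$. Choose $M\ge\nu+2$ such that $\ell_\nu(n)\ne0$ for all $n\ge M$, and expand $\Psi$ by Taylor's formula about $\sum_{n<M}g_nx^n$. The coefficients of this expansion lie in $\Q[t,x]$; let $c$ bound their degrees in $t$. Its linear part agrees with $\cL$ modulo $x^M$.

Take the coefficient of $x^{n+\nu}$, where $n\ge M$. We find that $\ell_\nu(n)g_n$ is a linear combination, with coefficients of degree at most $c$, of $1$, of the $g_i$ with $M\le i<n$, and of products $g_{i_1}\cdots g_{i_s}$ with $s\ge2$, all indices at least $M$, and $i_1+\cdots+i_s\le n+\nu$. In such a product each index is less than $n$, and $\sum_h(i_h-\nu-1)\le n-\nu-2$. By induction, $\deg g_n\le c(n-\nu-1)$ for all $n\ge M$.
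\end{proof}

The \emph{Hurwitz series} $\sum_nb_nx^n/n!$ with $b_n\in\Z[t]$ form a ring $\mathcal H$ that is closed under $D$ and contains $x$, $g$, and the $a_i$. In particular, $j!\,\ell_j\in\Z[t][\theta]$. Let $p$ be a prime. By the Leibniz rule, $D^p$ is a derivation of $\mathcal H/p\mathcal H$. It annihilates $t$ and $x$, and it commutes with $\theta$ because $D^p\theta=\theta D^p+pD^p$. Applying it to the equation for $g$, we get
\begin{equation}\label{e-cong}
\cL\,y_p\in p\mathcal H,\qquad\text{where}\quad y_p=D^pg=\sum_{j=0}^\infty v_{p+j}\frac{x^j}{j!}.
\end{equation}
The point is that $\cL$ is linear and does not depend on $p$.

\subsection{Reduction to a first-order system}

From now on we assume the hypotheses of Theorem \ref{t-rat}. Constants, including implied ones, may depend on $F$, $G$, and $\Psi$, but on nothing else. By the method of majorants, $|v_n|$ grows at most exponentially, and hence so does $|\ell_j|$.

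Let $d$ be the degree of $\ell_\nu$. Replacing $\cL$ by $\theta\cL$ and $r$ by $r+1$ preserves \eqref{e-cong} and the stated properties of the $\ell_j$, so we may assume that $d\ge1$. Let $\alpha\in\Z[t]$ be the leading coefficient of $\nu!\,\ell_\nu$, and put
\[
x=\alpha^ru,\qquad \delta=\alpha\theta=\alpha u\frac{d}{du},\qquad K=\nu+2.
\]
Then
\[
\nu!\,\alpha^{d-1}x^{-\nu}\cL=\lambda(\delta)+\sum_{j\ge1}u^j\lambda_j(\delta),
\]
where $\lambda\in\Z[t][\delta]$ is monic of degree $d$ and $\lambda_j(\delta)=\nu!\,\alpha^{rj+d-1}\ell_{\nu+j}(\delta/\alpha)$. For $j\ge1$ we have $(Kj)!\,\lambda_j\in\Z[t][\delta]$, and $|\lambda_j|$ grows at most exponentially.

Let $\mathcal G$ be the set of series $\sum_jf_ju^j$ with $(Kj)!\,f_j\in\Z[t]$ for all $j$. This is a ring, it contains $u$, and it is closed under $\delta$. If $Km\le p$, then \emph{reduction modulo $(p,u^m)$} maps $\mathcal G$ homomorphically into $\F_p(t)[u]/(u^m)$. Note that $y_p\in\mathcal G$. Let $\mathbf y_p$ be the column vector with entries $y_p,\delta y_p,\dots,\delta^{d-1}y_p$.

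\begin{lem}\label{l-system}
There are a constant $c$ and a $d\times d$ matrix $C=\sum_jC_ju^j$ over $\mathcal G$ with the following properties:
\begin{enumerate}
\item[(a)] the characteristic polynomial of $C_0$ is $\lambda$;
\item[(b)] if $n\ge2$ and $1\le j\le n$, then the entries of $C_j$ have norm at most $n^{cj}$;
\item[(c)] if $p$ is a sufficiently large prime and $Km\le p$, then $\delta\mathbf y_p\equiv C\mathbf y_p$ modulo $(p,u^m)$.
\end{enumerate}
\end{lem}

\begin{proof}
We split off the regular singular part of the operator, as in the formal theory of linear differential equations \cite[Chapter 3]{PS}, while keeping track of sizes. We look for a factorization
\begin{equation}\label{e-fact}
\lambda(\delta)+\sum_{j\ge1}u^j\lambda_j(\delta)=\Bigl(1+\sum_{j\ge1}u^j\mu_j(\delta)\Bigr)\Bigl(\lambda(\delta)+\sum_{j\ge1}u^j\kappa_j(\delta)\Bigr)
\end{equation}
in which each $\kappa_j$ has degree less than $d$ in $\delta$. Since $\delta u^j=u^j(\delta+\alpha j)$, this amounts to
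\[
\mu_j(\delta)\lambda(\delta)+\kappa_j(\delta)=\lambda_j(\delta)-\sum_{0<i<j}\mu_i\bigl(\delta+\alpha(j-i)\bigr)\kappa_{j-i}(\delta).
\]
So $\mu_j$ and $\kappa_j$ are determined recursively by division by the monic polynomial $\lambda$. By induction, $\mu_j$ has degree at most $r-d$ in $\delta$, and both $(Kj)!\,\mu_j$ and $(Kj)!\,\kappa_j$ lie in $\Z[t][\delta]$.

Put $\sigma_j=\max(|\mu_j|,|\kappa_j|)$. There is a constant $c_1\ge1$ such that
\[
\sigma_j\le c_1^{\,j}+c_1n^r\sum_{0<i<j}\sigma_i\sigma_{j-i}\qquad(1\le j\le n).
\]
By induction, $\sigma_j\le(c_1n^{r+1})^{2j-1}$ in this range.

Let $C$ be the companion matrix of the right factor of \eqref{e-fact}. Then (a) and (b) hold. If $p$ is large, then $m\le p-\nu$, so by \eqref{e-cong} the left side of \eqref{e-fact} annihilates $y_p$ modulo $(p,u^m)$. The left factor preserves lowest terms, so it is injective on $\F_p(t)[u]/(u^m)$. Hence the right factor annihilates $y_p$ modulo $(p,u^m)$, which is (c).
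\end{proof}

\subsection{Orders of vanishing}

The order of a nonzero solution of $\delta\mathbf y=C\mathbf y$ is governed by the eigenvalues of $C(0)$. We need a similar statement for one linear combination of its entries.

In this subsection, let $\F$ be any field, let $\alpha\in\F$ and $\delta=\alpha u\,d/du$, and let $C$ be a $d\times d$ matrix over $\F[[u]]$. For a row vector $\eta\in\F[[u]]^d$, put $\nabla\eta=\delta\eta+\eta C$. For $1\le k\le d$, let $o_k(\eta)$ be the least order of a $k\times k$ minor of the matrix with rows $\eta,\nabla\eta,\nabla^2\eta,\dots$. We also set $o_0(\eta)=0$ and $o_{d+1}(\eta)=\infty$.

\begin{lem}\label{l-order}
Let $0\le k\le d$, and suppose that $o=o_k(\eta)$ is finite.
\begin{enumerate}
\item[(a)] Some $k\times k$ minor of order $o$ involves only rows $\nabla^i\eta$ with $i<d(o+1)$. (The empty minor is $1$.)
\item[(b)] Suppose that $\delta\mathbf y\equiv C\mathbf y\pmod{u^{j+1}}$, that $\eta\mathbf y$ has order exactly $j$, and that $o_{k+1}(\eta)>2o+j$. Then $\alpha(j-e)$ is an eigenvalue of $C(0)$ for some integer $e$ with $0\le e\le o$.
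\end{enumerate}
\end{lem}

\begin{proof}
We have $\nabla(f\xi)=(\delta f)\xi+f\nabla\xi$ for $f\in\F[[u]]$. The submodules of $(\F[u]/(u^{o+1}))^d$ generated by $\eta,\dots,\nabla^{i-1}\eta$ increase with $i$. Once two consecutive ones are equal, that submodule is stable under $\nabla$ and the chain is constant. This happens by $i=d(o+1)$, the dimension over $\F$. Part (a) follows by multilinearity of minors.

For (b), let $\mathcal N\subseteq\F[[u]]^d$ be the module generated by all the $\nabla^i\eta$. It is stable under $\nabla$. For every row vector $\xi$,
\begin{equation}\label{e-nabla}
(\nabla\xi)\mathbf y\equiv\delta(\xi\mathbf y)\pmod{u^{j+1}}.
\end{equation}
Hence $\xi\mathbf y$ has order at least $j$ for all $\xi\in\mathcal N$.

By the Smith normal form, there are a basis $\xi_1,\dots,\xi_d$ of $\F[[u]]^d$ and exponents $e_1\le\cdots\le e_d\le\infty$ such that the $u^{e_i}\xi_i$ generate $\mathcal N$, where $u^\infty=0$. Moreover, $e_1+\cdots+e_i=o_i(\eta)$. Thus $e_i\le o$ for $i\le k$, and $e_l>o+j$ for $l>k$.

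Since $\eta\mathbf y$ has order $j$, some $\xi_i\mathbf y$ with $i\le k$ has order at most $j$; in particular, $k\ge1$. Each $\xi_i\mathbf y$ with $i\le k$ has order at least $j-o$. Therefore the column vector $\mathbf z=(\xi_i\mathbf y)_{i\le k}$ has order $j-e$ for some $e$ with $0\le e\le o$.

Write $\nabla\xi_i=\sum_lE_{i,l}\xi_l$. Setting $u=0$ shows that $E(0)$ is similar to $C(0)$. For $i\le k$, the vector
\[
u^{e_i}\nabla\xi_i=\nabla(u^{e_i}\xi_i)-\alpha e_iu^{e_i}\xi_i
\]
lies in $\mathcal N$. So for $i\le k<l$, the entry $E_{i,l}$ has order at least $e_l-e_i>j$. Let $E'$ be the upper left $k\times k$ block of $E$. Then $E(0)$ is block triangular with diagonal block $E'(0)$, and \eqref{e-nabla} gives $\delta\mathbf z\equiv E'\mathbf z\pmod{u^{j+1}}$. The coefficient of $u^{j-e}$ in $\mathbf z$ is therefore an eigenvector of $E'(0)$ with eigenvalue $\alpha(j-e)$.
\end{proof}

\subsection{A linear recurrence}

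We return to the notation of Section 3.2.

\begin{prop}\label{p-dfinite}
The series $V$ is D-finite.
\end{prop}

\begin{proof}
Let $B$ be a large integer. For polynomials $q_{a,b}\in\Z[t]$ to be chosen, define
\[
s_n=\sum_{0\le a,b<B}q_{a,b}\,n^b\,v_{n+a}\qquad(n\in\Z),
\]
where $v_i=0$ for $i<0$. It suffices to find $q_{a,b}$, not all zero, for which every $s_n$ vanishes.

\medskip
\emph{Step 1: Choosing the recurrence.} With $\theta_z=z\,d/dz$, we have
\begin{equation}\label{e-aux}
G^B\sum_ns_nz^{n+B}=\sum_{a,b}q_{a,b}F_{a,b},\qquad F_{a,b}=G^B(\theta_z-B)^b(z^{B-a}V).
\end{equation}
Here $F_{a,b}=G^{B-b-1}R_b$, where
\[
R_0=z^{B-a}F,\qquad R_{b+1}=G\,(\theta_z-B)R_b-(b+1)(\theta_zG)R_b.
\]
Since $F$ and $G$ are tame, it follows that for every $M\ge B$, the coefficients of $z^0,\dots,z^M$ in $F_{a,b}$ have norm at most $M^{O(B)}$ and degree at most $BM^{O(1)}$.

Take $M=\lfloor B^2/4\rfloor$. Let $N=B^{O(1)}$ exceed these degrees, and let $Q=B^{O(B)}$ be an integer that is at least $B^2$ times each of these norms. Let the $q_{a,b}$ range over the polynomials of degree less than $N$ with coefficients in $\{0,1,\dots,2Q\}$. There are $(2Q+1)^{NB^2}$ choices. The coefficients of $z^0,\dots,z^{M-1}$ in \eqref{e-aux} are described by $2NM\le NB^2/2$ integers, each of absolute value at most $2Q^2$. Since $4Q^2+1<(2Q+1)^2$, two choices give the same integers. Their difference gives polynomials $q_{a,b}$, not all zero, such that
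\[
|q_{a,b}|\le B^{O(B)}\qquad\text{and}\qquad s_n=0\text{ for }n<M-B.
\]

Suppose that some $s_n$ is nonzero, and from now on let $n$ be the least such index. Then $B=O(\sqrt n)$, and $n$ is large when $B$ is. Since $G$ has constant term $1$, the coefficient of $z^{n+B}$ in \eqref{e-aux} is $s_n$. Hence
\begin{equation}\label{e-sn}
|s_n|\le n^{O(B)}.
\end{equation}

\medskip
\emph{Step 2: Passing to the system.} Consider the operator
\[
\Lambda=\alpha^{2B}\sum_{a,b}q_{a,b}\,(\theta-B)^b\,x^{B-a}\,\theta(\theta-1)\cdots(\theta-a+1).
\]
As $\theta(\theta-1)\cdots(\theta-a+1)=x^aD^a$, we have
\begin{equation}\label{e-Ly}
\Lambda y_p=\alpha^{2B}\sum_{j\ge0}\Bigl(\sum_{a,b}q_{a,b}\,j^b\,v_{p+j+a}\Bigr)\frac{x^{j+B}}{j!},
\end{equation}
and the inner sum is congruent to $s_{p+j}$ modulo $p$.

The operator $\Lambda$ is a noncommutative polynomial in $u$ and $\delta$ over $\Z[t]$. Define $\nabla$ using the matrix $C$ of Lemma \ref{l-system}. Replace $\delta$ by $\nabla$ in $\Lambda$, and apply the result to $(1,0,\dots,0)$. This gives a row vector $\eta\in\mathcal G^d$, which does not depend on $p$. Put $m=\lfloor n/(2K)\rfloor$. By Lemma \ref{l-system}(c), for every prime $p>n/2$,
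\begin{equation}\label{e-eta}
\eta\,\mathbf y_p\equiv\Lambda y_p\quad\text{modulo }(p,u^m).
\end{equation}

For $f=\sum_jf_ju^j\in\mathcal G$, put $\|f\|=\sum_{j\le n}|f_j|\,n^{-(c+1)j}$. This seminorm is submultiplicative, and $\|\delta f\|\le|\alpha|\,n\,\|f\|$. By Lemma \ref{l-system}(b), the entries of $C$ have bounded seminorm. Consequently
\begin{equation}\label{e-rows}
\text{the entries of }\nabla^i\eta\text{ have seminorm at most }n^{O(B+i)}.
\end{equation}

\medskip
\emph{Step 3: Choosing a scale.} Compute the numbers $o_k(\eta)$ over the field $\Q(t)$, and let
\[
T_k=\frac{n}{(\log n)^{2(d+2-k)}}\qquad(0\le k\le d+1).
\]
Let $k$ be the largest index with $o_k(\eta)\le T_k$. It exists and is at most $d$, because $o_0(\eta)=0$ and $o_{d+1}(\eta)=\infty$. Write $o=o_k(\eta)$ and $T=T_{k+1}$. For large $n$,
\begin{equation}\label{e-scale}
B+o=O\bigl(T/\log^2n\bigr),\qquad T<m,\qquad o_{k+1}(\eta)>T.
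\end{equation}

Take a minor as in Lemma \ref{l-order}(a), and let $\Delta_1$ be $(Ko)!$ times its coefficient of $u^o$. Also let
\[
\Delta_2=\prod_{e=0}^{o}\lambda\bigl(\alpha(n+B-e)\bigr).
\]
Both lie in $\Z[t]$. The first is nonzero by construction. The second is nonzero because the polynomial $\lambda(\alpha X)$ has finitely many roots and $n+B-e>n/2$. By \eqref{e-sn}, \eqref{e-rows}, and \eqref{e-scale},
\begin{equation}\label{e-small}
\log|s_n\Delta_1\Delta_2|=O\bigl((B+o)\log n\bigr)=O(T/\log n).
\end{equation}

\medskip
\emph{Step 4: Divisibility.} We claim that every prime $p$ with $n-T/2<p\le n$ divides $s_n\Delta_1\Delta_2$. Suppose that $p$ divides neither $s_n$ nor $\Delta_1$. Since $p$ is large, it does not divide $\alpha$. Reduce $C$, $\eta$, and $\mathbf y_p$ modulo $(p,u^m)$, and regard the results $\bar C$, $\bar\eta$, and $\bar{\mathbf y}$ as having entries in $\F_p(t)[[u]]$.

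The minors formed from $\bar C$ and $\bar\eta$ agree modulo $u^m$ with the reductions of the original minors. Since $p\nmid\Delta_1$ and $T<m$, we get $o_k(\bar\eta)=o$ and $o_{k+1}(\bar\eta)>T$. By \eqref{e-Ly}, \eqref{e-eta}, and the minimality of $n$, the series $\bar\eta\,\bar{\mathbf y}$ has order exactly
\[
j=n-p+B<T/2+B.
\]
By \eqref{e-scale}, $2o+j<T$. Lemma \ref{l-order}(b) therefore applies, and shows that $p$ divides $\lambda(\alpha(j-e))$ for some $e$ with $0\le e\le o$. As $j\equiv n+B\pmod p$, it follows that $p$ divides $\Delta_2$. This proves the claim.

Finally, the prime number theorem states that $\sum_{p\le X}\log p=X+O(X/\log^hX)$ for every fixed $h$. Since $T\ge n/(\log n)^{2d+2}$, the claim gives
\[
\log|s_n\Delta_1\Delta_2|\ge\sum_{n-T/2<p\le n}\log p\ge T/4.
\]
This contradicts \eqref{e-small} when $B$ is large enough. Hence every $s_n$ vanishes.
\end{proof}

\subsection{From D-finite to rational}

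We use P\'olya's inequality \cite{Po28}: if $\sum_nb_nw^{-n-1}$ extends holomorphically to the connected complement of a compact set $S$, then
\[
\limsup_{n\to\infty}\,\bigl|\det(b_{i+j})_{0\le i,j<n}\bigr|^{1/n^2}
\]
is at most the transfinite diameter of $S$.

\begin{proof}[Proof of Theorem \ref{t-rat}]
Let $H_n=\det(v_{i+j})_{0\le i,j<n}\in\Z[t]$. Substitute a complex number $\tau$ of modulus $1$ for $t$. By tameness, $V=F/G$ becomes meromorphic in $|z|<1$. By Proposition \ref{p-dfinite}, for all but finitely many $\tau$ it satisfies a nonzero linear differential equation with polynomial coefficients. It then has finitely many poles in the disc, and it continues across some point of the unit circle.

So, with $w=1/z$, we can take $S$ to be the union of a finite set and the closed unit disc with a small neighborhood of a boundary point removed. This set has transfinite diameter less than $1$. Thus $\limsup_nn^{-2}\log|H_n(\tau)|<0$ for almost every $\tau$.

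The functions $n^{-2}\log|H_n(\tau)|$ are uniformly bounded above, since $|v_n|$ grows at most exponentially. By Fatou's lemma for integrals, the mean of $\log|H_n|$ on the unit circle is negative for all large $n$. By Jensen's formula, this mean is nonnegative for every nonzero polynomial with integer coefficients. Hence $H_n=0$ for all large $n$, and $V$ is rational by Kronecker's criterion.
\end{proof}

\section{Permutations with restricted run lengths}

\subsection{The classification}

For $A\subseteq\PP$, let $U_A(z)=1+\sum_{k\in A}z^k$, so that $P_A=1/\Bo(1/U_A)$ by Theorem \ref{t-run}.

\begin{thm}\label{t-sets}
Let $A$ be any set of positive integers.
\begin{enumerate}
\item[(a)] $P_A(x)$ is D-algebraic if and only if $A$ is eventually periodic, in which case it is the reciprocal of an exponential polynomial.
\item[(b)] $P_A(x)$ is rational if and only if $1/U_A(z)$ is a polynomial.
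\item[(c)] $P_A(x)$ is D-finite if and only if it is rational or $A=\{1\}$.
\end{enumerate}
\end{thm}

The table gives the number of permutations of $[n]$ with all run lengths in $A$, for three sets $A$. The first row has an elementary generating function, and the other two have differentially transcendental ones.

\begin{center}
\begin{tabular}{c|ccccccccc}
$n$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
odd numbers & 1 & 1 & 1 & 2 & 7 & 25 & 102 & 531 & 3141\\
primes & 1 & 0 & 1 & 1 & 5 & 19 & 80 & 520 & 2898\\
squares & 1 & 1 & 1 & 1 & 2 & 9 & 40 & 151 & 571
\end{tabular}
\end{center}

\begin{proof}
A sequence of zeros and ones satisfies a linear recurrence with constant coefficients if and only if it is eventually periodic. So (a) is Theorem \ref{t-conv} for a network with one vertex.

Let $V=1/U_A$. Then $g=\Bo V$ is an entire function of exponential type. It is rational only if it is a polynomial, which gives (b).

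For (c), one direction is clear, as $P_{\{1\}}(x)=e^x$. Suppose that $P_A$ is D-finite and not rational. Then $P_A$ has finitely many poles, so $g$ has finitely many zeros. By Hadamard's theorem, $g$ is $e^{\gamma x}$ times a polynomial of some degree $d-1$, and $\gamma\ne0$. Hence, in lowest terms,
\[
V=\frac{(1-\zeta_1z)\cdots(1-\zeta_ez)}{(1-\gamma z)^d}\qquad\text{with }e<d\text{ and all }\zeta_i\ne0.
\]
By Fatou's lemma for rational series, $\gamma$ is an integer. By (a), the poles of $U_A$ are roots of unity, so $|\zeta_i|=1$.

The coefficient of $z$ in $U_A$ is $-d\gamma+\sum_i\zeta_i$, and it must be $0$ or $1$. Since $|\sum_i\zeta_i|\le d-1$, this forces $\gamma=-1$, $e=d-1$, and $\zeta_i=-1$ for all $i$. The fraction is in lowest terms, so $e=0$ and $U_A=1+z$.
\end{proof}

Examples of (b) are the multiples of $m$, and the integers congruent to $0$ or $1$ modulo $2m$, which were studied by Gessel \cite{Ge19}.

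\subsection{Restrictions on interior runs}

Forbidding descent patterns such as ``descent, $k-1$ ascents, descent'', in the sense of \cite{EJ}, restricts all runs except the first and the last. The same dichotomy holds here.

\begin{cor}
The exponential generating function for permutations in which every increasing run other than the first and the last has length in $A$ is D-algebraic if and only if $A$ is eventually periodic.
\end{cor}

\begin{proof}
Following \cite[Section 4]{Zh}, take the network on $[3]$ with arcs $(1,2)$, $(2,2)$, and $(2,3)$. Set $W_{1,2}=W_{2,3}=z/(1-z)$ and $W_{2,2}=U_A-1$. The generating function is $e^x+P_{1,3}$. Apply Theorem \ref{t-conv} if $A$ is empty, and Theorem \ref{t-arc} otherwise.
\end{proof}

Theorem \ref{t-sets}(a) fails for words on a fixed alphabet. For words on $m$ letters, the run theorem gives the ordinary generating function
\[
(m-1)!\Big/\frac{d^{m-1}}{dz^{m-1}}\frac{z^{m-1}}{U_A(z)}.
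\]
When $A$ is the set of squares, this is D-algebraic, by Jacobi's differential equation for the theta function.

The run theorem also has a version for alternating runs \cite[Section 2.2]{Zh}, in which $\Bo$ is replaced by $z^n\mapsto E_nx^n/n!$, where $E_n$ is the $n$th Euler number. Our proof does not cover this version, and we leave its converse open.

\section{Counting permutations by additive run statistics}

Let $\mathbb N$ be the set of nonnegative integers. We call $f\colon\PP\to\mathbb N$ \emph{eventually quasi-linear} if, for some $M$, it agrees with an affine function on the large integers in each residue class modulo $M$. For a statistic $\st$, let
\[
P_n^{\st}(t)=\sum_{\pi\in\mathfrak S_n}t^{\st(\pi)}\qquad\text{and}\qquad P^{\st}(t,x)=\sum_{n=0}^\infty P_n^{\st}(t)\frac{x^n}{n!}.
\]

\begin{thm}\label{t-stat}
Let $f\colon\PP\to\mathbb N$ be any function, and let $\st(\pi)=f(L_1)+\cdots+f(L_k)$, where $(L_1,\dots,L_k)$ is the descent composition of $\pi$. Then $P^{\st}(t,x)$ is D-algebraic in $x$ if and only if $f$ is eventually quasi-linear. In that case it is the reciprocal of an exponential polynomial.
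\end{thm}

For example, there is no algebraic differential equation when $f(k)$ is $\lfloor\log_2k\rfloor$, $\lfloor k\sqrt2\rfloor$, or $\binom k2$. Nor is there one for the number of runs of prime length, whose first polynomials are as follows.

\begin{center}
\begin{tabular}{c|c|c|c}
$n$ & $P_n^{\st}(t)$ & $n$ & $P_n^{\st}(t)$\\
\hline
1 & $1$ & 4 & $2+17t+5t^2$\\
2 & $1+t$ & 5 & $9+50t+61t^2$\\
3 & $1+5t$ & 6 & $41+167t+451t^2+61t^3$
\end{tabular}
\end{center}

\begin{proof}
Take one vertex and the weights $w_k=t^{f(k)}$, all of which have norm $1$. By Theorem \ref{t-conv}, it suffices to show that $W=\sum_kt^{f(k)}z^k$ is rational if and only if $f$ is eventually quasi-linear.

If $f$ is eventually quasi-linear, then $W$ is a polynomial plus finitely many geometric series. Conversely, if $W$ is rational, then its denominator has constant term $1$, so $\sum_k2^{f(k)}z^k$ is rational too. P\'olya \cite{Po21} proved that if the coefficients of a rational series are nonzero integers composed of finitely many primes, then for some $M$ they are eventually geometric on each residue class modulo $M$. Hence $f$ is eventually quasi-linear.
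\end{proof}

Peaks, biruns, and up-down runs treat the first and last runs differently from the others. The next corollary allows this, and its form includes all the increasing-run statistics of \cite[Section 4]{Zh}.

\begin{cor}
Let $f_0$, $f_1$, and $f_2$ be eventually quasi-linear, and let $f\colon\PP\to\mathbb N$ be arbitrary. Let $\st(\pi)$ be $0$ if $\pi$ is empty, $f_0(L_1)$ if $\pi$ has one run, and
\[
f_1(L_1)+f(L_2)+\cdots+f(L_{k-1})+f_2(L_k)
\]
if $\pi$ has $k\ge2$ runs. Then $P^{\st}(t,x)$ is D-algebraic in $x$ if and only if $f$ is eventually quasi-linear.
\end{cor}

\begin{proof}
Give the arcs $(1,2)$, $(2,2)$, and $(2,3)$ the weights $t^{f_1(k)}$, $t^{f(k)}$, and $t^{f_2(k)}$, respectively. Then
\[
P^{\st}(t,x)=1+\Bo\sum_{k\ge1}t^{f_0(k)}z^k+P_{1,3},
\]
and the middle term is an exponential polynomial. By Theorem \ref{t-arc}, $P_{1,3}$ is D-algebraic if and only if $\sum_kt^{f(k)}z^k$ is rational. We saw in the proof of Theorem \ref{t-stat} that this holds exactly when $f$ is eventually quasi-linear.
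\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ba} N. Basset. Counting and generating permutations in regular classes. \emph{Algorithmica} 76 (2016), 989--1034.

\bibitem{BDR} A. Bostan, L. Di Vizio, and K. Raschel. Differential transcendence of Bell numbers and relatives: a Galois theoretic approach. arXiv:2012.15292.

\bibitem{Ca} L. Carlitz. Some properties of Hurwitz series. \emph{Duke Math. J.} 16 (1949), 285--295.

\bibitem{Cn} F. Carlson. \"Uber Potenzreihen mit ganzzahligen Koeffizienten. \emph{Math. Z.} 9 (1921), 1--13.

\bibitem{DB} F. N. David and D. E. Barton. \emph{Combinatorial Chance}. Griffin, London, 1962.

\bibitem{EJ} R. Ehrenborg and J. Jung. Descent pattern avoidance. \emph{Adv. in Appl. Math.} 49 (2012), 375--390.

\bibitem{Ge} I. M. Gessel. \emph{Generating Functions and Enumeration of Sequences}. Ph.D. thesis, MIT, 1977.

\bibitem{Ge19} I. M. Gessel. Reciprocals of exponential polynomials and permutation enumeration. \emph{Australas. J. Combin.} 74 (2019), 364--370.

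\bibitem{GJ} I. P. Goulden and D. M. Jackson. \emph{Combinatorial Enumeration}. Wiley, New York, 1983.

\bibitem{Hu} A. Hurwitz. Sur le d\'eveloppement des fonctions satisfaisant \`a une \'equation diff\'erentielle alg\'ebrique. \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) 6 (1889), 327--332.

\bibitem{JA} D. M. Jackson and R. Aleliunas. Decomposition based generating functions for sequences. \emph{Canad. J. Math.} 29 (1977), 971--1009.

\bibitem{Kl} M. Klazar. Bell numbers, their relatives, and algebraic differential equations. \emph{J. Combin. Theory Ser. A} 102 (2003), 63--87.

\bibitem{LR} L. Lipshitz and L. A. Rubel. A gap theorem for power series solutions of algebraic differential equations. \emph{Amer. J. Math.} 108 (1986), 1193--1213.

\bibitem{Pak} I. Pak. Complexity problems in enumerative combinatorics. In \emph{Proceedings of the International Congress of Mathematicians, Rio de Janeiro}, 2018.

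\bibitem{PZ} A. Perelli and U. Zannier. On recurrent mod $p$ sequences. \emph{J. Reine Angew. Math.} 348 (1984), 135--146.

\bibitem{Po21} G. P\'olya. Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen. \emph{J. Reine Angew. Math.} 151 (1921), 1--31.

\bibitem{Po28} G. P\'olya. \"Uber gewisse notwendige Determinantenkriterien f\"ur die Fortsetzbarkeit einer Potenzreihe. \emph{Math. Ann.} 99 (1928), 687--706.

\bibitem{PS} M. van der Put and M. F. Singer. \emph{Galois Theory of Linear Differential Equations}. Springer, Berlin, 2003.

\bibitem{Zh} Y. Zhuang. Counting permutations by runs. \emph{J. Combin. Theory Ser. A} 142 (2016), 147--176.

\end{thebibliography}

\end{document}
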